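\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\vect}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\card}[1]{\ensuremath{\lvert{#1}\rvert}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\spn}[1]{\langle #1 \rangle}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{claim}{theorem}
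\newenvironment{pfclaim}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\textit{{#1}.}}]} {{\footnotesize $\blacksquare$}\end{trivlist}}

\begin{document}
\title[Unique identification minors and reconstruction]{Functions with a unique identification minor need not be reconstructible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on every finite set with at least three elements there are functions of arbitrarily large arity that have a unique identification minor but cannot be reconstructed from their identification minors. For $n = 2^d$ we construct at least $(1-o(1))\,n/(2\log_2 n)$ pairwise nonequivalent $2$-transitive functions of arity $n$ with one and the same identification minor, and for large $n$ we determine all functions with this deck. We also find functions of arbitrarily large arity with a unique identification minor that lie outside the three known classes. Finally, we show that the number of reconstructions of a Boolean function is unbounded.
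\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec:intro}

In a reconstruction problem one is given the isomorphism types of certain smaller objects derived from an unknown object, and one asks whether they determine it. The prototype is the problem of Kelly and Ulam on graphs and their vertex-deleted subgraphs (see the survey by Bondy and Hemminger~\cite{BonHem}). For graphs, the most homogeneous instances are among the easiest. If all vertex-deleted subgraphs of a graph on at least three vertices are isomorphic, then the graph is regular, and regular graphs are reconstructible.

Lehtonen~\cite{Leh2012,Leh2014} introduced a reconstruction problem for functions $f \colon A^n \to B$ on a finite set $A$. The derived objects are the identification minors of $f$, which arise by identifying two arguments, and functions that differ only in the order of their arguments are regarded as equivalent. He began with the most homogeneous instances, the functions with a \emph{unique identification minor}, whose identification minors are all equivalent. These include the $2$-set-transitive functions. He proved that totally symmetric functions of arity at least $\card{A}+2$ are reconstructible, and he obtained further positive results on functions determined by the order of first occurrence. Couceiro, Lehtonen and Sch\"olzel~\cite{CLS} later answered the general problem in the negative, by constructing pairs of nonequivalent monotone Boolean functions of arbitrarily large arity with the same deck.

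Two questions about functions with a unique identification minor have remained. The first is whether they are reconstructible once the arity is large compared with $\card{A}$. The counterexamples in~\cite{Leh2012} have arity at most $\card{A}+2$, and we know of none in the literature whose arity is unbounded over a fixed domain. The second is what these functions are. This was asked by Bouaziz, Couceiro and Pouzet~\cite[Problem~2(ii)]{BCP} for Boolean functions and by Lehtonen~\cite{Leh2012,Leh2016,LehCS} in general. Three classes are known in large arities: the $2$-set-transitive functions, the functions determined by the order of first occurrence, and the functions determined by content and singletons. It is left open in~\cite{LehCS} whether there are any others.

We answer the first question in the negative for every $A$ with at least three elements. For each $n = 2^d \geq 32$, we construct a family of pairwise nonequivalent $2$-transitive functions of arity $n$ whose identification minors are all equivalent to a single function. The family has at least $(1-o(1))\,n/(2\log_2 n)$ members. As to the second question, we show that the three known classes are not exhaustive whenever $\card{A} \geq 3$. Over five letters, a function with a unique identification minor can even have about $\sqrt{n}$ orbits on pairs of arguments. We do not obtain a description of all functions with a unique identification minor, and both questions remain open for $\card{A} = 2$.

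The main construction rests on a classical fact about matrix pencils (see Gantmacher~\cite[Chapter~XII]{Gantmacher}): if a linear operator has an irreducible characteristic polynomial, then its restriction to a hyperplane retains no information about that polynomial. The idea of turning this against reconstruction comes from Wilson~\cite{Wilson}, who used it to produce many nonisomorphic $p$-groups with isomorphic maximal subgroups. What we add is an encoding of an operator by tuples over three letters, in which every identification of two arguments amounts to a restriction to a hyperplane.

The sections are arranged as follows.
Section~\ref{sec:preliminaries} fixes the terminology.
In Section~\ref{sec:construction}, we associate a function with every irreducible semilinear map, and we compare the decks and the equivalence classes of these functions.
The main result, Theorem~\ref{thm:main}, follows in Section~\ref{sec:main}.
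In Section~\ref{sec:all}, we determine all reconstructions of these functions when the arity is large.
Section~\ref{sec:new} contains two new families of functions with a unique identification minor.
In Section~\ref{sec:Boolean}, we drop the requirement of a unique identification minor and show that Boolean functions, too, can have $\Omega(n/\log n)$ nonequivalent reconstructions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{General}

The sets $A$ and $B$ are finite and have at least two elements, and $0, 1 \in B$. We call the elements of $A$ \emph{letters}. It will be convenient to index the arguments of a function by an arbitrary finite set $X$. Thus a tuple is a map $\vect{a} \colon X \to A$, and a function of arity $\card{X}$ is a map $f \colon A^X \to B$. The \emph{content} of a tuple is the multiset of its entries. A \emph{couple} is a $2$-element subset of $X$.

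For $\pi \colon Y \to X$ and $R \subseteq A^X$, we write $\vect{a}\pi := \vect{a} \circ \pi$ and $R\pi := \{\vect{a}\pi : \vect{a} \in R\}$. The function $\chi_R \colon A^X \to B$ takes the value $1$ on $R$ and $0$ elsewhere.

\subsection{Identification minors and decks}

A function $h \colon A^Y \to B$ is a \emph{minor} of $f \colon A^X \to B$ if there is a map $\kappa \colon X \to Y$ with $h(\vect{a}) = f(\vect{a}\kappa)$ for all $\vect{a} \in A^Y$. Two functions of the same arity are \emph{equivalent}, written $h \equiv f$, if this holds for a bijection $\kappa$.

For a couple $I$, let $X/I$ be the set obtained from $X$ by merging the two elements of $I$ into one element, also denoted by $I$. We identify $A^{X/I}$ with the set of tuples in $A^X$ that are constant on $I$. The restriction of $f$ to this set is the \emph{identification minor} $f_I$. Likewise, $R_I$ is the set of members of $R$ that are constant on $I$, so that $(\chi_R)_I = \chi_{R_I}$.

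The \emph{deck} of $f$ is the multiset of the equivalence classes of the $f_I$, and its members are called \emph{cards}. A \emph{reconstruction} of $f$ is a function of the same arity with the same deck, and $f$ is \emph{reconstructible} if every reconstruction of $f$ is equivalent to $f$. If all cards of $f$ are equal, then $f$ has a \emph{unique identification minor}. The following is immediate from the definitions.

\begin{fact}
\label{fact:card}
Let $R \subseteq A^X$ and $S \subseteq A^Y$. If a bijection $\pi \colon X \to Y$ satisfies $\pi(I) = J$ and $S_J \pi = R_I$, then $(\chi_R)_I \equiv (\chi_S)_J$.
\end{fact}

\subsection{Invariance groups and the known classes}

The \emph{invariance group} $\Inv f$ consists of the permutations $\pi$ of $X$ with $f(\vect{a}\pi) = f(\vect{a})$ for all $\vect{a}$. We call $f$ \emph{transitive} or \emph{$2$-transitive} if $\Inv f$ is so, \emph{$2$-set-transitive} if $\Inv f$ is transitive on couples, and \emph{totally symmetric} if $\Inv f$ is the full symmetric group.

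Let $X$ be linearly ordered. A function is \emph{determined by the order of first occurrence} if its value at $\vect{a}$ depends only on the list of the distinct letters of $\vect{a}$ in the order in which they first appear. It is \emph{determined by content and singletons} if its value depends only on the content of $\vect{a}$ and on the order in which the letters of multiplicity one appear. We say that $f$ is \emph{of a known type} if it is $2$-set-transitive or equivalent to a function of the same arity of one of these two kinds. Such functions have a unique identification minor~\cite{Leh2012,LehCS}.

\begin{lemma}
\label{lem:known}
Let $\emptyset \neq R \subseteq A^X$. Assume that all members of $R$ have the same content, in which at least two letters occur and no letter occurs exactly once. If $\chi_R$ is not $2$-set-transitive, then it is not of a known type.
\end{lemma}

\begin{proof}
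Fix any linear order on $X$, and let $\vect{a} \in R$. Replace the last entry of $\vect{a}$ by a different letter occurring in $\vect{a}$. This preserves the order of first occurrence but changes the content, so the new tuple is not in $R$. Hence $\chi_R$ is not determined by the order of first occurrence. If $\chi_R$ were determined by content and singletons, then $R$ would consist of all tuples with the given content, and $\chi_R$ would be totally symmetric.
\end{proof}

\subsection{Finite vector spaces}

Let $F$ be the field with $q$ elements, let $V$ be a vector space over $F$ of dimension $d \geq 2$, and let $W$ be its dual space. In Sections~\ref{sec:construction}--\ref{sec:new}, $n = q^d$. For $z \in V$ we put $z^\perp := \{\ell \in W : \ell(z) = 0\}$. An \emph{affine function} is a map $\ell + a \colon V \to F$ with $\ell \in W$ and $a \in F$, and $\ell$ is its \emph{linear part}. For $T \in \GL(V)$, define $T^* \in \GL(W)$ by $T^*\ell := \ell \circ T$. Every member of $\GL(W)$ has this form.

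A basis $e_1, \dots, e_d$ of $W$ is \emph{adapted} to a nonzero vector $z$ if $e_i(z) = 0$ for $i < d$ and $e_d(z) = 1$. Then $e_1, \dots, e_{d-1}$ is a basis of $z^\perp$.

\begin{fact}
\label{fact:adapted}
Let $I = \{x, x+z\}$ and $J = \{x', x'+z'\}$ be couples in $V$, and let $(e_i)$ and $(e'_i)$ be bases adapted to $z$ and $z'$, respectively. Define $T \in \GL(V)$ by $T^* e'_i = e_i$ for all $i$. Then $Tz = z'$, so the affine permutation $\pi(u) := T(u-x) + x'$ maps $I$ onto $J$.
\end{fact}

We denote by $\irr_q(d)$ the number of monic irreducible polynomials of degree $d$ over $F$. Counting the elements of $\FF_{q^d}$ that lie in no proper intermediate field gives
\[
\frac{q^d - 2q^{d/2}}{d} \leq \irr_q(d) \leq \frac{q^d}{d},
\]
and $\irr_q(d) = (q^d - q)/d$ if $d$ is prime.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Functions associated with semilinear maps}
\label{sec:construction}

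\subsection{The construction}

In this section and the next two, we assume that $\card{A} > q$, and we take $F \cup \{\infty\} \subseteq A$, where $\infty \notin F$. For maps $\phi, \psi \colon V \to F$, define the tuple $[\phi, \psi] \in A^V$ by
\[
[\phi, \psi](u) :=
\begin{cases}
\infty, & \text{if $\phi(u) = \psi(u) = 0$,} \\
\phi(u), & \text{otherwise.}
\end{cases}
\]
If the entries of $\vect{a}$ lie in $F \cup \{\infty\}$, then $\overline{\vect{a}}$ denotes the tuple obtained by replacing each $\infty$ with $0$. Thus $\overline{[\phi,\psi]} = \phi$.

Fix an automorphism $\sigma$ of $F$. A map $\alpha$ between vector spaces over $F$ is \emph{$\sigma$-semilinear} if it is additive and $\alpha(c\ell) = \sigma(c)\alpha(\ell)$ for all $c \in F$. Such a map $\alpha \colon W \to W$ is \emph{irreducible} if $0$ and $W$ are the only subspaces $U$ with $\alpha U \subseteq U$. In that case $\ell$ and $\alpha\ell$ are linearly independent for every $\ell \neq 0$. For the main theorem it is enough to take $\sigma = \id$; other automorphisms will be used in Section~\ref{sec:new}.

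\begin{definition}
\label{def:falpha}
For an irreducible $\sigma$-semilinear map $\alpha \colon W \to W$, let
\[
R_\alpha := \{\, [\ell + a, \alpha\ell + b] : \ell \in W \setminus \{0\},\ a, b \in F \,\},
\qquad
f_\alpha := \chi_{R_\alpha}.
\]
\end{definition}

\begin{remark}
\label{rem:content}
The set $R_\alpha$ has $q^2(n-1)$ members. They all have the same content $\mu$, which does not depend on $\alpha$: the letter $\infty$ occurs $n/q^2$ times, the letter $0$ occurs $(q-1)n/q^2$ times, and every other element of $F$ occurs $n/q$ times.
\end{remark}

\subsection{The common identification minor}

\begin{lemma}
\label{lem:basis}
Let $\alpha$ be irreducible, and let $z \in V \setminus \{0\}$. Then $W$ has a basis $e_1, \dots, e_d$ adapted to $z$ such that $\alpha e_i = e_{i+1}$ for all $i < d$.
\end{lemma}

\begin{proof}
The map $\ell \mapsto (\alpha^i \ell)(z)$ from $W$ to $F$ is $\sigma^i$-semilinear, so its kernel is a subspace of codimension at most $1$. Hence there is $\ell \neq 0$ with $(\alpha^i\ell)(z) = 0$ for $0 \leq i \leq d-2$. If the span of $\ell, \dots, \alpha^{j-1}\ell$ contains $\alpha^j\ell$, then it is invariant under $\alpha$. By irreducibility, $\ell, \alpha\ell, \dots, \alpha^{d-1}\ell$ is therefore a basis of $W$. Since $z \neq 0$, it follows that $(\alpha^{d-1}\ell)(z) \neq 0$. Multiplying $\ell$ by a suitable scalar, we can make this value equal to $1$. Put $e_i := \alpha^{i-1}\ell$.
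\end{proof}

\begin{theorem}
\label{thm:card}
Let $\alpha, \beta \colon W \to W$ be irreducible $\sigma$-semilinear maps. For all couples $I$ and $J$ in $V$, there is an affine permutation $\pi$ of $V$ with $\pi(I) = J$ and $(R_\beta)_J \pi = (R_\alpha)_I$. Consequently, $f_\alpha$ and $f_\beta$ have a unique identification minor, and their decks are equal.
\end{theorem}

\begin{proof}
Write $I = \{x, x+z\}$ and $J = \{x', x'+z'\}$. Lemma~\ref{lem:basis} gives a basis $(e_i)$ for $\alpha$ and $z$, and a basis $(e'_i)$ for $\beta$ and $z'$. Let $T$ and $\pi$ be as in Fact~\ref{fact:adapted}. The $\sigma$-semilinear maps $T^*\beta$ and $\alpha T^*$ both send $e'_i$ to $e_{i+1}$ for $i < d$. Hence
\begin{equation}
\label{eq:intertwine}
T^* \beta \ell = \alpha T^* \ell \qquad \text{for all $\ell \in (z')^\perp$.}
\end{equation}

Let $\vect{a} = [\ell + a, \beta\ell + b]$ be constant on $J$. Then $\overline{\vect{a}} = \ell + a$ is constant on $J$ as well, so $\ell \in (z')^\perp$. By~\eqref{eq:intertwine}, there are $a', b' \in F$ such that
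\[
\vect{a}\pi = [T^*\ell + a', T^*\beta\ell + b'] = [T^*\ell + a', \alpha T^*\ell + b'].
\]
This tuple belongs to $R_\alpha$ and is constant on $I$. Thus $(R_\beta)_J\pi \subseteq (R_\alpha)_I$. Exchanging the roles of $(\alpha, I)$ and $(\beta, J)$ replaces $\pi$ by $\pi^{-1}$ and gives the reverse inclusion. The last statement follows from Fact~\ref{fact:card}.
\end{proof}

\subsection{Equivalence}

We now show that $f_\alpha$ itself, unlike its cards, almost determines $\alpha$. For a $\sigma$-semilinear map $\alpha$ from a subspace of $W$ to $W$, put
\[
\Lambda(\alpha) :=
\begin{cases}
\{c\alpha + c' \id : c \in F \setminus \{0\},\ c' \in F\}, & \text{if $\sigma = \id$,} \\
\{c\alpha : c \in F \setminus \{0\}\}, & \text{if $\sigma \neq \id$.}
\end{cases}
\]
The members of $\Lambda(\alpha)$ are $\sigma$-semilinear and have the same invariant subspaces as $\alpha$.

\begin{lemma}
\label{lem:rigid}
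Let $U$ be a subspace of $W$ of dimension at least $5$, and let $\alpha, \beta \colon U \to W$ be $\sigma$-semilinear. Assume that for every nonzero $\ell \in U$, the spaces $\spn{\ell, \alpha\ell}$ and $\spn{\ell, \beta\ell}$ are equal and $2$-dimensional. Then $\beta \in \Lambda(\alpha)$.
\end{lemma}

\begin{proof}
For $\ell \neq 0$, put $E(\ell) := \spn{\ell, \alpha\ell}$ and write $\beta\ell = c(\ell)\alpha\ell + c'(\ell)\ell$, where $c(\ell) \neq 0$. If $E(\ell) \cap E(m) = 0$, then comparing coefficients in $\beta(\ell + m) = \beta\ell + \beta m$ gives $c(\ell) = c(m)$ and $c'(\ell) = c'(m)$.

If $E(\ell) \cap E(m) \neq 0$, then $sm + t\alpha m \in E(\ell)$ for one of the $q+1$ points $(s:t)$ of the projective line over $F$. For each such point, the map $m \mapsto sm + t\alpha m$ is additive and injective on $U$. So for a given $\ell$, at most $(q+1)q^2$ vectors $m \in U$, including $0$, satisfy one of these conditions. As $2(q+1)q^2 < q^5$, for any nonzero $\ell, \ell' \in U$ there is a nonzero $m \in U$ with $E(\ell) \cap E(m) = E(\ell') \cap E(m) = 0$. Therefore $c$ and $c'$ are constant. Finally, $c' \id = \beta - c\alpha$ is $\sigma$-semilinear, which forces $c' = 0$ if $\sigma \neq \id$.
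\end{proof}

\begin{proposition}
\label{prop:equiv}
Let $d \geq 5$, and let $\alpha$ and $\beta$ be irreducible $\sigma$-semilinear maps. A permutation $\pi$ of $V$ satisfies $R_\beta \pi = R_\alpha$ if and only if it has the form $u \mapsto Tu + v$, where $T \in \GL(V)$, $v \in V$ and $T^* \beta (T^*)^{-1} \in \Lambda(\alpha)$. In particular, $f_\alpha \equiv f_\beta$ if and only if $\beta$ is conjugate in $\GL(W)$ to a member of $\Lambda(\alpha)$.
\end{proposition}

\begin{proof}
If $R_\beta\pi = R_\alpha$, then $\ell \circ \pi = \overline{[\ell, \beta\ell]\pi}$ is an affine function for every nonzero $\ell \in W$, so $\pi$ is affine. If $\pi(u) = Tu + v$, then $R_\beta\pi = R_\gamma$, where $\gamma := T^*\beta(T^*)^{-1}$. It remains to show that $R_\gamma = R_\alpha$ if and only if $\gamma \in \Lambda(\alpha)$.

If $\gamma = c\alpha + c'\id$ with $c \neq 0$, then
\[
[\ell + a, \gamma\ell + b] = [\ell + a, \alpha\ell + c^{-1}(b - c'a)],
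\]
so $R_\gamma = R_\alpha$. Conversely, assume that $R_\gamma = R_\alpha$, and let $\ell \neq 0$. Then $[\ell, \gamma\ell] = [\ell, \alpha\ell + b]$ for some $b$, and evaluation at $0$ gives $b = 0$. Hence $\ker\ell \cap \ker\gamma\ell = \ker\ell \cap \ker\alpha\ell$, that is, $\spn{\ell, \gamma\ell} = \spn{\ell, \alpha\ell}$. Now apply Lemma~\ref{lem:rigid}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{$2$-transitive functions need not be reconstructible}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $q$ be a prime power with $q < \card{A}$, let $d \geq 5$, and let $n = q^d$. There are at least
\[
\frac{\irr_q(d)}{q(q-1)}
\]
pairwise nonequivalent $2$-transitive functions $A^n \to B$ whose identification minors are all equivalent to one and the same function.

In particular, if $\card{A} \geq 3$, then for every $d \geq 5$ there is a nonreconstructible function of arity $2^d$ with a unique identification minor.
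\end{theorem}

\begin{proof}
Take $\sigma = \id$. A linear map $\alpha \colon W \to W$ is irreducible if and only if its characteristic polynomial $P$ is irreducible, and in that case $P$ determines the conjugacy class of $\alpha$. Every monic irreducible polynomial of degree $d$ occurs in this way. By Theorem~\ref{thm:card}, the functions $f_\alpha$ share a unique identification minor.

The characteristic polynomial of $c\alpha + c'\id$ is $c^d P((t-c')/c)$. These substitutions define an action of a group of order $q(q-1)$ on the monic irreducible polynomials of degree $d$. By Proposition~\ref{prop:equiv}, the equivalence classes of the functions $f_\alpha$ correspond bijectively to the orbits of this action. This gives the stated bound.

The maps $T \in \GL(V)$ with $T^* \in F[\alpha]$, together with $0$, form a field of order $q^d$ acting on $V$. They are therefore transitive on $V \setminus \{0\}$. By Proposition~\ref{prop:equiv}, these maps and all translations belong to $\Inv f_\alpha$. Hence $f_\alpha$ is $2$-transitive.

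For the last statement, take $q = 2$ and note that $\irr_2(d) > 2$.
\end{proof}

\begin{example}
\label{ex:32}
Let $A = \{0, 1, \infty\}$, and index the arguments by $\FF_{32}$. Choose a root $\xi \in \FF_{32}$ of one of the irreducible polynomials
\[
t^5 + t^2 + 1, \qquad t^5 + t^3 + 1, \qquad t^5 + t^3 + t^2 + t + 1,
\]
and consider the function that takes the value $1$ exactly at the $124$ tuples
\[
[\,u \mapsto \Tr(su) + a,\ u \mapsto \Tr(\xi s u) + b\,],
\qquad s \in \FF_{32} \setminus \{0\},\ a, b \in \FF_2.
\]
The substitution $t \mapsto t+1$ changes the coefficient of $t^4$, so the three polynomials lie in different orbits. We obtain three nonequivalent functions of arity $32$ with the same unique identification minor.
\end{example}

Totally symmetric functions of arity at least $\card{A}+2$ are reconstructible~\cite[Theorem~5.1]{Leh2012}. The next corollary shows that a very small change destroys this property.

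\begin{corollary}
\label{cor:perturb}
Let $\card{A} \geq 3$.
\begin{enumerate}[\rm (i)]
\item If $n = 2^d \geq 32$, then every totally symmetric function $A^n \to B$ can be changed at $4(n-1)$ points into a nonreconstructible $2$-transitive function.
\item If $A$ and $B$ are chains, then there are order-preserving nonreconstructible $2$-transitive functions of arbitrarily large arity.
\item Every function $A^m \to B$ is a minor of a nonreconstructible $2$-transitive function.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Take $q = 2$, and let $s \colon A^V \to B$ be totally symmetric. It has a constant value $b$ on the tuples of content $\mu$. Choose $b' \neq b$, and let $s_\alpha$ equal $b'$ on $R_\alpha$ and $s$ elsewhere. Every permutation of $V$ preserves $s$, so the permutations of Theorem~\ref{thm:card} show that all $s_\alpha$ have the same deck. The set $R_\alpha$ consists of the tuples of content $\mu$ at which $s_\alpha$ equals $b'$. Hence $\Inv s_\alpha = \Inv f_\alpha$, and $s_\alpha \equiv s_\beta$ if and only if $f_\alpha \equiv f_\beta$.

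(ii) Assume that $0 < 1$ in $B$, number the letters increasingly, and let $r$ be the sum of the entries of a tuple of content $\mu$. Let $s(\vect{a}) = 1$ if the entries of $\vect{a}$ sum to more than $r$, and $s(\vect{a}) = 0$ otherwise. With $b' = 1$, the functions $s_\alpha$ are order-preserving.

(iii) Let $h \colon A^m \to B$, and take $d \geq \max(m, 5)$. Choose $\kappa \colon V \to \{1, \dots, m\}$ whose first $m-1$ fibres have sizes $1, 2, \dots, 2^{m-2}$. The last fibre then has more than $n/2$ elements. The content of $\vect{a}\kappa$ determines $\vect{a} \in A^m$, and it is never $\mu$. So there is a totally symmetric $s$ with $s(\vect{a}\kappa) = h(\vect{a})$ for all $\vect{a}$, and $h$ is a minor of $s_\alpha$.
\end{proof}

\begin{remark}
The arities in Theorem~\ref{thm:main} are necessarily sparse. Cameron, Neumann and Teague~\cite{CNT} proved that for all $n$ outside a set of density zero, the only primitive groups of degree $n$ are the symmetric and alternating groups. A $2$-set-transitive group of degree at least $3$ is primitive. If $n > \card{A}$, then every tuple is fixed by a transposition, so invariance under the alternating group implies total symmetry. Hence, by Lehtonen's theorem, for almost all $n$ every $2$-set-transitive function $A^n \to B$ is reconstructible.
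\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The reconstructions of $f_\alpha$}
\label{sec:all}

We now show that Theorem~\ref{thm:card} accounts for all functions with the deck of $f_\alpha$. No effort is made to optimise the bound on $d$.

\begin{theorem}
\label{thm:all}
Assume that $d \geq 15$ and $n > \card{A}$, and let $\alpha$ be an irreducible $\sigma$-semilinear map. A function of arity $n$ is a reconstruction of $f_\alpha$ if and only if it is equivalent to $f_\beta$ for some irreducible $\sigma$-semilinear map $\beta$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:card}. For necessity, let $g \colon A^X \to B$ be a reconstruction of $f_\alpha$. Put $R := R_\alpha$, and fix a couple $J = \{0, z_0\}$ in $V$. Then $g_I \equiv (f_\alpha)_J$ for every couple $I$ in $X$. Since $n > \card{A}$, every tuple is constant on some couple. Hence $g$ takes only the values $0$ and $1$, say $g = \chi_S$.

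\begin{claim}
\label{clm:marked}
Every member of $S$ has content $\mu$. For each couple $I$ in $X$, there is a bijection $\pi_I \colon X \to V$ with $\pi_I(I) = J$ and $S_I = R_J \pi_I$.
\end{claim}

\begin{pfclaim}[Proof of Claim~\ref{clm:marked}]
We write $\mu \pm c$ for the result of adding or removing one copy of a letter $c$. Viewed as a tuple indexed by $V/J$, a member $\vect{a}$ of $R_J$ has content $\mu - \vect{a}(J)$. Let $\vect{b} \in S$ have content $\nu$. For every letter $c$ that is repeated in $\vect{b}$, there is therefore a letter $c'$ with $\nu - c = \mu - c'$. Fix one such $c$, so that $\nu = \mu + c - c'$. Suppose that $c \neq c'$. At least three letters are repeated in $\mu$, so one of them, say $c''$, differs from $c$ and $c'$. Then $c''$ is repeated in $\vect{b}$, but $\nu - c''$ contains more copies of $c$ than $\mu$ does, a contradiction. Thus $\nu = \mu$.

Let $\rho \colon X/I \to V/J$ be a bijection with $S_I = R_J\rho$. For $\vect{a} \in R_J$, the content of $\vect{a}\rho$ equals both $\mu - \vect{a}(J)$ and $\mu - \vect{a}(\rho(I))$. Hence $\vect{a}(J) = \vect{a}(\rho(I))$ for all $\vect{a} \in R_J$. Composing $\rho$ with the transposition of $J$ and $\rho(I)$ if these differ, we may assume that $\rho(I) = J$. Then $\rho$ lifts to the required bijection $\pi_I$.
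\end{pfclaim}

Let $\Phi$ consist of the constant maps $X \to F$ and the maps $\overline{\vect{b}}$ with $\vect{b} \in S$, and let $\Phi_I$ be the set of members of $\Phi$ that are constant on $I$. Let $\Aff_J$ be the $d$-dimensional space of affine functions on $V$ that are constant on $J$.

\begin{claim}
\label{clm:affine}
The set $\Phi$ is a vector space of dimension $d+1$ that separates the points of $X$, and $\Phi_I = \Aff_J \pi_I$ for every couple $I$.
\end{claim}

\begin{pfclaim}[Proof of Claim~\ref{clm:affine}]
If $\phi \in \Aff_J$ is nonconstant and its value on $J$ is not $0$, then the tuples $\vect{a} \in R$ with $\overline{\vect{a}} = \phi$ are constant on $J$. Consequently,
\begin{equation}
\label{eq:lift}
\text{every member of $\Aff_J \pi_I$ that is nonzero on $I$ belongs to $\Phi$.}
\end{equation}

Let $\phi$ be a nonconstant linear combination of $\phi_1, \phi_2 \in \Phi$. For each nonconstant $\phi_i$, choose $\vect{b}_i \in S$ with $\overline{\vect{b}_i} = \phi_i$. Every subset of $X$ with more than $(q+1)^2$ elements contains a couple $I$ on which the chosen tuples are constant, and for such a couple $\phi \in \Aff_J\pi_I$. In particular, $\phi$ is nonzero at no fewer than $n/2 > (q+1)^2$ points. We can thus choose $I$ among these points, and~\eqref{eq:lift} gives $\phi \in \Phi$. So $\Phi$ is a vector space.

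Since $\Phi$ contains the constants, \eqref{eq:lift} now gives $\Aff_J\pi_I \subseteq \Phi_I$. Conversely, let $\phi \in \Phi_I$ be nonconstant. After adding a constant, we may assume that $\phi$ is nonzero on $I$. Then $\phi = \overline{\vect{b}}$ for some $\vect{b} \in S_I$, so $\phi \in \Aff_J\pi_I$.

Thus every $\Phi_I$ has dimension $d$, and its codimension in $\Phi$ is at most $1$. If $\Phi$ had dimension $d$, then all its members would be constant on every couple, which is absurd. Hence $\dim \Phi = d+1$, and $\Phi_I \neq \Phi$ for every $I$.
\end{pfclaim}

Choose a basis $1, \phi_1, \dots, \phi_d$ of $\Phi$. The map $(\phi_1, \dots, \phi_d) \colon X \to F^d$ is injective and hence bijective. Replacing $g$ by an equivalent function, we may assume that $X = V$ and that $\Phi$ is the space of affine functions. By the linear part of a tuple $\vect{b}$ in $S$ or $R$, we mean that of $\overline{\vect{b}}$. For $I = \{x, x+z\}$, composition with $\pi_I$ is a linear isomorphism $\Aff_J \to \Phi_I$ that fixes the constants. On linear parts, it induces a linear isomorphism $\theta_I \colon z_0^\perp \to z^\perp$.

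\begin{claim}
\label{clm:planes}
For each nonzero $\ell \in W$, there is $m \notin \spn{\ell}$ such that the members of $S$ with linear part $\ell$ are exactly the tuples $[\ell + a, m + b]$ with $a, b \in F$. The space $E(\ell) := \spn{\ell, m}$ is uniquely determined. If $I = \{x, x+z\}$ and $0 \neq \ell_0 \in z_0^\perp$, then
\[
\alpha\ell_0 \in z_0^\perp \iff E(\theta_I\ell_0) \subseteq z^\perp,
\]
and in this case $E(\theta_I\ell_0) = \spn{\theta_I\ell_0, \theta_I\alpha\ell_0}$.
\end{claim}

\begin{pfclaim}[Proof of Claim~\ref{clm:planes}]
Take $\vect{b} \in S$ with $\overline{\vect{b}} = \ell$, and a couple $K$ on which $\vect{b}$ equals $\infty$. Then $\vect{b} = [\phi, \psi]\pi_K$, where $[\phi, \psi]$ is as in Definition~\ref{def:falpha} and both $\phi$ and $\psi$ vanish on $J$. All tuples $[\phi + a, \psi + b]$ belong to $R_J$. By Claim~\ref{clm:affine}, $\psi\pi_K$ is affine, and its linear part $m$ is not in $\spn{\ell}$. Hence $S$ contains all tuples $[\ell + a, m + b]$.

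For a given $a$, choose a couple $K'$ on which $\ell + a$ equals $1$. All $\vect{b}' \in S$ with $\overline{\vect{b}'} = \ell + a$ lie in $S_{K'} = R_J\pi_{K'}$, so there are at most $q$ of them. This proves the first statement. The positions of $\infty$ in any of these tuples form a translate of $\ker\ell \cap \ker m$, which determines $E(\ell)$.

The condition $\alpha\ell_0 \in z_0^\perp$ says that some member of $R$ with linear part $\ell_0$ equals $\infty$ on $J$. The condition $E(\theta_I\ell_0) \subseteq z^\perp$ says that some member of $S$ with linear part $\theta_I\ell_0$ equals $\infty$ on $I$. Such tuples correspond to each other under $\pi_I$. If they exist, then $[\ell_0 + a, \alpha\ell_0 + b]\pi_I$ has the form $[\theta_I\ell_0 + a', \theta_I\alpha\ell_0 + b']$, which gives the formula for $E(\theta_I\ell_0)$.
\end{pfclaim}

(Proof of Theorem~\ref{thm:all} continued)
Let $U$ be a subspace of $W$ with a basis $\ell_1, \dots, \ell_r$, where $r \leq 7$. As $2r < d$, there is $z \neq 0$ with $E(\ell_i) \subseteq z^\perp$ for all $i$. Put $\theta := \theta_{\{0,z\}}$. By Claim~\ref{clm:planes}, $\alpha\theta^{-1}\ell_i \in z_0^\perp$ for all $i$, and hence $\alpha\theta^{-1}U \subseteq z_0^\perp$. Therefore $\beta_U := \theta\alpha\theta^{-1}|_U$ is a well-defined $\sigma$-semilinear map $U \to W$, and
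\begin{equation}
\label{eq:local}
E(\ell) = \spn{\ell, \beta_U\ell} \qquad \text{for all nonzero $\ell \in U$.}
\end{equation}

Fix a subspace $U_0$ of dimension $5$, and consider the subspaces $U \supseteq U_0$ of dimension at most $7$. By Lemma~\ref{lem:rigid}, we can replace each $\beta_U$ by a member of $\Lambda(\beta_U)$ that extends $\beta_{U_0}$. This preserves~\eqref{eq:local}. If $U_0 \subseteq U \subseteq U'$, then the same lemma gives $\beta_{U'}|_U = c\beta_U + c'\id$, and restriction to $U_0$ shows that $c = 1$ and $c' = 0$. Define $\beta\ell := \beta_{U_0 + \spn{\ell}}\ell$. Any two vectors of $W$ lie in one of the subspaces $U$, so $\beta$ is $\sigma$-semilinear. Moreover, $E(\ell) = \spn{\ell, \beta\ell}$ for all $\ell \neq 0$.

Suppose that $\beta$ has an invariant subspace $U$ with $0 \neq U \neq W$. Choose $z \neq 0$ with $U \subseteq z^\perp$, and put $\theta := \theta_{\{0,z\}}$. For nonzero $\ell \in U$ we have $E(\ell) \subseteq U$, so Claim~\ref{clm:planes} gives $\alpha\theta^{-1}\ell \in \theta^{-1}U$. Then $\theta^{-1}U$ is a nonzero proper subspace invariant under $\alpha$, a contradiction. Hence $\beta$ is irreducible, and $S = R_\beta$ by Claim~\ref{clm:planes}.
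\end{proof}

\begin{corollary}
Let $\card{A} \geq 3$, let $d \geq 17$ be a prime, and assume that $n = 2^d > \card{A}$. There is a $2$-transitive function $A^n \to B$ that has exactly $(n-2)/(2\log_2 n)$ reconstructions, up to equivalence.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:all} and the proof of Theorem~\ref{thm:main}, we must count the orbits of $t \mapsto t+1$ on the $(2^d-2)/d$ irreducible polynomials of degree $d$ over $\FF_2$. Since $d$ is odd, the substitution changes the coefficient of $t^{d-1}$. So every orbit has two elements.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{New functions with a unique identification minor}
\label{sec:new}

\subsection{Functions given by leading coefficients}

Let $V = F^d$, and let $\varepsilon_1, \dots, \varepsilon_d \in W$ be the coordinate functions. Call $\sum_i c_i\varepsilon_i$ \emph{monic} if it is nonzero and its first nonzero coefficient is $1$. Let $M$ be the set of monic elements of $W$, and let $L$ be the set of affine functions with linear part in $M$. If $F \subseteq A$, then $L \subseteq A^V$.

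\begin{theorem}
\label{thm:flag}
Let $3 \leq q \leq \card{A}$ and $d \geq 2$. The function $\chi_L$ has a unique identification minor and is not of a known type. In particular, if $\card{A} \geq 3$, then such functions exist in every arity $3^d \geq 9$.
\end{theorem}

\begin{proof}
For $z \neq 0$, choose a basis $e_1, \dots, e_{d-1}$ of $z^\perp$ in echelon form, so that the $e_i$ are monic and the positions of their leading coefficients increase strictly. Then $\sum_{i<d} c_i e_i$ is monic if and only if the first nonzero $c_i$ exists and equals $1$. Extend this basis to a basis of $W$ adapted to $z$.

Given couples $I = \{x, x+z\}$ and $J = \{x', x'+z'\}$, apply Fact~\ref{fact:adapted} to two such bases. Then $T^*$ maps $M \cap (z')^\perp$ onto $M \cap z^\perp$, so $L_J\pi = L_I$. By Fact~\ref{fact:card}, $\chi_L$ has a unique identification minor.

Let $\pi \in \Inv\chi_L$. Each $\varepsilon_i \circ \pi$ belongs to $L$, so $\pi(u) = Tu + v$ for some $T \in \GL(V)$ and $v \in V$, and $T^*M = M$. Now $\varepsilon_d$ is the only $m \in M$ such that
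\[
\ell + cm \in M \qquad \text{for all $\ell \in M \setminus \spn{m}$ and $c \in F$.}
\]
Indeed, $\varepsilon_d$ has this property, and every other $m \in M$ violates it with $\ell = \varepsilon_d$ and $c \notin \{0, 1\}$. Hence $T^*\varepsilon_d = \varepsilon_d$, and $\pi$ preserves the set of couples on which $\varepsilon_d$ is constant. So $\chi_L$ is not $2$-set-transitive. Every element of $F$ occurs $q^{d-1}$ times in every member of $L$, and Lemma~\ref{lem:known} applies.
\end{proof}

\subsection{Functions with many orbits on couples}

If $\sigma \neq \id$, then the functions $f_\alpha$ can be far from $2$-set-transitive.

\begin{theorem}
\label{thm:semilinear}
Let $q = p^e < \card{A}$, where $p$ is prime and $e \geq 2$. Let $d \geq 5$ be coprime to $e$, and let $n = q^d$. There are at least $\irr_p(d)/(p-1)$ pairwise nonequivalent functions $A^n \to B$ that share a unique identification minor, are not of a known type, and have invariance groups with at least $n^{1-1/e}/(2q)$ orbits on couples.
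\end{theorem}

\begin{proof}
Identify $W$, as a vector space over $F$, with the field of order $q^d$, and let $K$ be its subfield of order $p^d$. The map $\tau(w) := w^{p^d}$ generates the Galois group of $W$ over $K$, which has order $e$. As $d$ and $e$ are coprime, $W$ is generated by $F$ and $K$, and $\sigma := \tau|_F$ generates the Galois group of $F$ over $\FF_p$.

Let $\xi$ generate $K$ over $\FF_p$. The norm from $W$ to $K$ is surjective, so there is $\gamma \in W$ with $\gamma\,\tau(\gamma) \cdots \tau^{e-1}(\gamma) = \xi$. The map $\alpha(w) := \gamma\,\tau(w)$ is $\sigma$-semilinear, and $\alpha^e$ is multiplication by $\xi$. Since $F(\xi) = W$, the map $\alpha$ is irreducible. The characteristic polynomial of $\alpha^e$ is the minimal polynomial of $\xi$ over $\FF_p$. By Theorem~\ref{thm:card}, the functions $f_\alpha$ obtained in this way share a unique identification minor.

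For nonzero $c \in F$, we have $(c\alpha)^e = c_0\alpha^e$, where $c_0 \in \FF_p \setminus \{0\}$ is the norm of $c$. By Proposition~\ref{prop:equiv}, each equivalence class of these functions thus arises from at most $p-1$ of the $\irr_p(d)$ possible minimal polynomials.

An element of $\GL(W)$ that commutes with $\alpha$ commutes with multiplication by $\xi$. It is therefore multiplication by some $\eta \in W$, and commuting with $\alpha$ means that $\tau(\eta) = \eta$. So the centraliser of $\alpha$ has order $p^d - 1 < n^{1/e}$. Proposition~\ref{prop:equiv} now gives $\card{\Inv f_\alpha} \leq (q-1)n^{1+1/e}$. The number of orbits on couples is at least
\[
\frac{n-1}{2(q-1)n^{1/e}} \geq \frac{n^{1-1/e}}{2q} > 1.
\]
By Remark~\ref{rem:content} and Lemma~\ref{lem:known}, $f_\alpha$ is not of a known type.
\end{proof}

For example, if $\card{A} \geq 5$ and $n = 4^d$ with $d \geq 5$ odd, then we obtain nonreconstructible functions with a unique identification minor and at least $\sqrt{n}/8$ orbits on couples.

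\subsection{An open problem}

All functions with a unique identification minor constructed above have prime power arity. This suggests the following question.

\begin{question}
Let $A$ be fixed, and let $n$ be sufficiently large and not a prime power. Is every function $A^n \to B$ with a unique identification minor of a known type?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Boolean functions can have many reconstructions}
\label{sec:Boolean}

The third letter is essential in Definition~\ref{def:falpha}. Over two letters, we encode an operator instead as the cross-ratio of four subspaces, as in the work of Gelfand and Ponomarev~\cite{GelPon}. We compare the decks by counting linear maps, following the method of Lov\'asz~\cite{Lovasz}.

Let $d \geq 3$ and $K = \FF_{2^d}$, and regard $U := K^2$ as a vector space over $\FF_2$. In this section, linear means linear over $\FF_2$. For a generator $\xi$ of the field $K$, put
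\[
U_1 := K(1,0), \qquad U_2 := K(0,1), \qquad U_3 := K(1,1), \qquad U_4 := K(1,\xi),
\]
and let $X_\xi := (U_1 \cup U_2 \cup U_3 \cup U_4) \setminus \{0\}$. Let $C_\xi \subseteq \{0,1\}^{X_\xi}$ be the set of restrictions to $X_\xi$ of the linear forms on $U$, and let $g_\xi := \chi_{C_\xi}$. This is a function of arity $4(2^d - 1)$ on any set $A \supseteq \{0,1\}$.

The linear automorphisms
\begin{equation}
\label{eq:Klein}
(u,v) \mapsto (v, \xi u)
\qquad\text{and}\qquad
(u,v) \mapsto (u + \xi^{-1}v, u + v)
\end{equation}
permute the $U_i$ as $(1\;2)(3\;4)$ and $(1\;3)(2\;4)$, respectively. Together with the multiplications by nonzero elements of $K$, they generate a transitive subgroup of $\Inv g_\xi$.

\begin{lemma}
\label{lem:count}
Let $N$ be a vector space of dimension $2d-1$ over $\FF_2$, with subspaces $N_1, \dots, N_4$. The number of linear maps $\phi \colon U \to N$ with $\phi(U_i) = N_i$ for all $i$ does not depend on $\xi$.
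\end{lemma}

\begin{proof}
By induction on $\sum_i \dim N_i$, it suffices to prove the statement with the conditions $\phi(U_i) \subseteq N_i$ instead. By~\eqref{eq:Klein}, the number of such maps is unchanged if $(N_1, N_2, N_3, N_4)$ is replaced by $(N_3, N_4, N_1, N_2)$. One of $N_4$ and $N/N_4$ has dimension less than $d$. We may therefore assume that $\min(\dim N_2, \dim N/N_4) < d$.

Identify the linear maps $K \to N$ with the elements of $K \otimes N$, by letting $s \otimes w$ correspond to $u \mapsto \Tr(su)w$. Write $\phi(u,v) = \phi_1(u) + \phi_2(v)$. The conditions become
\[
\phi_1 \in K \otimes N_1, \quad
\phi_2 \in K \otimes N_2, \quad
\phi_1 + \phi_2 \in K \otimes N_3, \quad
\phi_1 + \xi\phi_2 \in K \otimes N_4.
\]
The solutions form the kernel of $M_0 + \xi M_1$ over $K$, where the linear maps $M_0$ and $M_1$ from $N_1 \oplus N_2$ to $N/N_3 \oplus N/N_4$ are given by
\[
M_0(w_1, w_2) := (w_1 + w_2, w_1), \qquad M_1(w_1, w_2) := (0, w_2).
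\]
The rank of $M_1$ is less than $d$. Hence every subdeterminant of $M_0 + tM_1$ is a polynomial over $\FF_2$ of degree less than $d$, and it vanishes at $\xi$ only if it is the zero polynomial. So the rank of $M_0 + \xi M_1$ does not depend on $\xi$.
\end{proof}

\begin{theorem}
\label{thm:Boolean}
Let $\card{A} \geq 2$, $d \geq 3$ and $n = 4(2^d - 1)$. There are at least $\irr_2(d)/6$ pairwise nonequivalent transitive functions $A^n \to B$ with the same deck.
\end{theorem}

\begin{proof}
We show first that the deck of $g_\xi$ does not depend on $\xi$. Let $N$ be as in Lemma~\ref{lem:count}, and let $\phi \colon U \to N$ be a linear surjection with kernel $\{0, z\}$. Put $N_i := \phi(U_i)$. The multiset $\Xi := \{\phi(x) : x \in X_\xi\}$ is determined by $(N_1, \dots, N_4)$, because $\phi$ maps $U_i$ onto $N_i$ with fibres of equal size.

The couples $I = \{x, y\}$ in $X_\xi$ with $x + y = z$ correspond bijectively to the points of multiplicity $2$ in $\Xi$. For such a couple, $(C_\xi)_I$ consists of the restrictions of the forms $\lambda \circ \phi$, where $\lambda$ is a linear form on $N$. So the card of $I$ is determined by the multiset obtained from $\Xi$ by removing one copy of $\phi(x)$. Thus the multiset of the cards of all couples with sum $z$ depends only on $(N_1, \dots, N_4)$. Denote it by $D(N_1, \dots, N_4)$.

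Every nonzero $z \in U$ arises from exactly $\card{\GL(N)}$ surjections. A linear map $\phi$ is surjective if and only if $\phi(U_1) + \phi(U_2) = N$. The multiset sum of $D(\phi(U_1), \dots, \phi(U_4))$ over all surjections therefore consists of $\card{\GL(N)}$ copies of the deck of $g_\xi$. By Lemma~\ref{lem:count}, it does not depend on $\xi$.

Assume now that $g_\xi \equiv g_\eta$, so that $C_\eta\pi = C_\xi$ for a bijection $\pi \colon X_\xi \to X_\eta$. Both sets span $U$, so composition with $\pi$ is an automorphism of the dual space of $U$. Hence $\pi$ is the restriction of some $T \in \GL(U)$.

The $U_i$ are the only $d$-dimensional subspaces contained in their union. To see this, suppose that $Y$ is another one, fix $i$, and take $y \in Y \setminus U_i$. The elements of $y + (Y \cap U_i)$ lie outside $U_i$, and no two of them lie in the same $U_j$. So $\card{Y \cap U_i} \leq 3$, and hence $\card{Y \cap U_i} \leq 2$. As this holds for every $i$, we get $\card{Y} \leq 5 < 2^d$, a contradiction.

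Thus $T$ maps the four subspaces for $\xi$ onto the four subspaces for $\eta$, and it induces a permutation of $\{1,2,3,4\}$. Composing with the maps~\eqref{eq:Klein} for $\eta$, we may assume that this permutation fixes $1$, which leaves six possibilities. If $\eta$ and $\eta'$ give the same permutation, then some automorphism of $U$ fixes $U_1$, $U_2$ and $U_3$ and maps $K(1,\eta)$ onto $K(1,\eta')$. It has the form $(u,v) \mapsto (Su, Sv)$ with $S(\eta u) = \eta' S(u)$ for all $u$, so $\eta$ and $\eta'$ have the same minimal polynomial. Each equivalence class therefore arises from at most six of the $\irr_2(d)$ minimal polynomials.
\end{proof}

The proof matches the cards of $g_\xi$ and $g_\eta$ but does not make them all equal. It thus leaves the following question open. Its second part is the large-arity, two-element case of a conjecture of Lehtonen~\cite{Leh2016}.

\begin{question}
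Let $\card{A} = 2$, and let $n$ be sufficiently large. Is every function $A^n \to B$ with a unique identification minor reconstructible? Is every such function of a known type?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
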